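# Aged self-repelling random walks: limit law, Gaussian tail and non-factorization of first-passage times

Claude

*Autonomous unpublished manuscript*

## Abstract

A self-repelling walker that has long explored a confined domain starts any new search in a landscape of its own footprints. In dimension $d\ge3$, scaling arguments suggest that its first-passage time (FPT) to a target, divided by the volume, has a limiting density equal to an unknown scaling function times a factor that depends on the starting point. We study this question rigorously for the continuous-time true self-avoiding walk with linear repulsion of arbitrary strength $\beta$. We prove that the limit law exists and does not depend on the shape of the domain. We determine its tail exactly: at rescaled time $\eta$ the survival probability satisfies $\ln S(\eta)\sim-\beta\,\mathrm{Cap}\,\eta^2/4$, where $\mathrm{Cap}$ is the electrostatic capacity of the target. The scaling function is therefore never exponential. Finally, we show that the proposed factorization fails at arbitrarily large starting distances.

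## I. Introduction

Cells and insects that mark their substrate respond later to their own marks [1]. A basic model of this memory is the true self-avoiding walk (TSAW) [2], which is pushed towards the sites where it has spent least time. The efficiency of such a searcher is measured by its FPT $\tau$ to a target in a domain of volume $V$.

For non-compact Markovian walks, $\tau/V$ is asymptotically exponential, apart from a weight of direct trajectories [3]. Extending Ref. [4], Barbier-Chebbah, Bénichou and Voituriez [5] proposed that for non-compact self-interacting walks the density of $\eta=\tau/V$ tends, for $\eta>0$, to

$$\bar F(\eta,r)=\left[1-C(a/r)^\psi\right]h(\eta).\tag{1}$$

Here $a$ is the target radius, $r$ the starting distance and $\psi$ the transience exponent. (The arXiv text prints the domain size in place of $r$, but its derivation gives $r$.) Equation (1) was put forward for both fresh and aged initial conditions, on the basis of scaling arguments and simulations. The function $h$ was left undetermined, with the remark that it need not be exponential.

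Exact results obtained since then mostly concern $d=1$, where Ray–Knight theory applies. They include propagators and persistence exponents [6], aged and collective first-passage observables [7], and functional limit theorems [8]. In infinite space, diffusive limits are known for a class of stationary TSAWs in $d\ge3$ [9], and the once-reinforced walk has been analyzed in high dimension [10]. In confinement, the relaxation time of the TSAW has been bounded on a ring [11]. To our knowledge, neither the existence of $h$ nor its decay has been established for a self-repelling walk in $d\ge3$.

We settle both questions for aged initial conditions and the continuous-time TSAW defined in Eq. (5). Let $S(\eta)$ be the limiting survival probability for a uniform starting point, and $h=-S'$. Our results hold for all $d\ge3$ and all $\beta>0$.

**(i)** The variable $\tau/V$ converges in law, with all its moments, for a uniform or a fixed starting point. The limits do not depend on the shape of the domain.

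**(ii)** The tail is Gaussian, with an explicit coefficient:

$$\ln S(\eta)\sim\ln h(\eta)\sim-\frac{\beta\,\mathrm{Cap}}4\,\eta^2,\qquad\eta\to\infty.\tag{2}$$

**(iii)** Draw the starting point on any equipotential surface around the target, with weights $\omega$ given by the electrostatic flux. Then

$$S(\eta|\omega)\sim\frac{2h(\eta)}{\beta\,\mathrm{Cap}\,\eta},\qquad\eta\to\infty.\tag{3}$$

The right side does not depend on the surface. We deduce that the factorized form (1) cannot be exact.

Section II defines the model, and Sec. III gives identities and bounds in a finite domain. Sections IV, V and VI prove (i), (ii) and (iii).

## II. Definitions and aged initial conditions

### A. Domain, target and dynamics

A domain $\Lambda$ is a connected set of $V$ sites of $\mathbb Z^d$ with reflecting walls, or a periodic cube. For an edge $e=(x,y)$ we write $\nabla_ev=v_y-v_x$ and $\bar v_e=(v_x+v_y)/2$. We set $\|\nabla v\|^2=\sum_e(\nabla_ev)^2$, counting each edge once.

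The notation $\Lambda\to\mathbb Z^d$ refers to any sequence of domains that eventually coincide with $\mathbb Z^d$ on every finite neighborhood of the origin and that satisfy, with a fixed constant $\kappa$,

$$\|v\|_{\ell^q(\Lambda)}\le\kappa\|\nabla v\|\quad\text{whenever }\sum_xv_x=0,\qquad q=\frac{2d}{d-2}.\tag{4}$$

This is the usual Sobolev inequality. It holds for periodic cubes and for boxes of bounded aspect ratio.

The target is a finite nonempty set $A$ with connected complement in $\mathbb Z^d$. Its equilibrium potential $u$ equals $1$ on $A$, is harmonic elsewhere and vanishes at infinity. Its capacity is

$$\mathrm{Cap}=\|\nabla u\|^2=\sum_{x\in A}(-\Delta u)_x,\qquad(\Delta v)_x=\sum_{y\sim x}(v_y-v_x).$$

We write $G=(-\Delta)^{-1}$ for the Green function of $\mathbb Z^d$.

Let $n_t(x)$ be an initial height plus the time $\ell_t(x)$ spent at $x$ up to time $t$. The walker $X_t$ jumps from $x$ to a neighbor $y$ at rate $w(n_t(x)-n_t(y))$, where

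$$w(z)=\beta z_++b(z),\qquad b\text{ even and continuous},\qquad0<\gamma\le b\le\gamma'.\tag{5}$$

This is the continuous-time TSAW with site repulsion [9,12], in the case $w(z)-w(-z)=\beta z$. It is also an event-chain Monte Carlo dynamics [11,13].

Multiplying times and heights by $\sqrt\beta$ reduces the model to $\beta=1$, and **we set $\beta=1$ in all derivations**. Constants $c,C$ never depend on $\Lambda$ or $\eta$.

### B. The aged state

Let $\phi_t$ be $n_t$ minus its spatial mean, so that

$$\dot\phi_t(x)=\mathbf 1_{\{X_t=x\}}-1/V.\tag{6}$$

The pair $(X_t,\phi_t)$ is Markovian. Denoting by $\partial_x$ the derivative in the direction $\delta_x-1/V$, its generator acts on functions $F_x(\phi)$ as

$$(LF)_x=\partial_xF_x+\sum_{y\sim x}w(\phi_x-\phi_y)(F_y-F_x).$$

Let $\langle\cdot\rangle$ be the average over the zero-mean free field, whose density is proportional to $e^{-\|\nabla\phi\|^2/2}$. Gaussian integration by parts gives the adjoint of $L$ for the pairing $\sum_x\langle F_x\Psi_x\rangle$:

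$$(L^*\Psi)_x=-\partial_x\Psi_x+\sum_{y\sim x}w(\phi_y-\phi_x)(\Psi_y-\Psi_x).\tag{7}$$

In particular $L^*1=0$. A uniform position together with an independent free field is therefore stationary, as found in Refs. [9,11].

This is also the state reached by aging in a fixed domain. Indeed, a neighbor of a site with infinite local time is entered infinitely often, since $w\ge\gamma$. If the local time of that neighbor were bounded, its exit rates would be bounded too, which is incompatible with infinitely many visits. Hence all sites are visited indefinitely. On the event that all have been visited by time $t$, the state has a density, positive wherever $\phi>\phi_0-t/V$. The process is thus irreducible and aperiodic, and the singular part of its law vanishes as $t\to\infty$. It follows [14] that it converges in total variation from any initial state, including the fresh one.

We denote the stationary process by $P_\Lambda$, and its conditioning on $X_0=x$ by $P^x_\Lambda$. With $\tau$ the hitting time of $A$, we set

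$$S_\Lambda(\eta)=P_\Lambda(\tau>\eta V),\qquad S_\Lambda(\eta|x)=P^x_\Lambda(\tau>\eta V).$$

## III. First-passage times in a finite domain

### A. A Gaussian bound

By Eq. (6), a site $a\in A$ that is not visited during a time $\eta V$ loses height $\eta$. Either it starts above $\eta/2$ or it ends below $-\eta/2$. By Eq. (4) its height has variance at most $\kappa^2$, so

$$S_\Lambda(\eta)\le2e^{-\eta^2/8\kappa^2}.\tag{8}$$

### B. Backward equation and flux identity

Fix $\lambda>0$ and let $W_x(\phi)=1-E[e^{-\lambda\tau/V}\mid X_0=x,\phi_0=\phi]$, which vanishes on $A$. A decomposition on the first jump shows that $W_x$ is absolutely continuous along $\delta_x-1/V$ and that $LW=(\lambda/V)(W-1)$ outside $A$. The derivative $\partial_xW_x$ grows at most linearly in $\phi$, so we may integrate by parts. For every $\Psi$ that is polynomial in $\phi$ and vanishes on $A$,

$$\sum_x\langle W_x(L^*\Psi)_x\rangle=\frac\lambda V\sum_x\langle(W_x-1)\Psi_x\rangle.\tag{9}$$

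Define

$$\mathcal E(W,\Psi)=\sum_e\langle s_e\nabla_eW\,\nabla_e\Psi\rangle,\qquad s_e=\tfrac12|\nabla_e\phi|+b(\nabla_e\phi).$$

The identity $\sum_x\langle(LW^2)_x\rangle=0$ gives the energy bound

$$\mathcal E(W,W)=\frac\lambda V\sum_x\langle W_x(1-W_x)\rangle\le\frac\lambda4.\tag{10}$$

Now take $\Psi=\mathbf 1_{\Lambda\setminus B}$ in Eq. (9), with $B\supset A$, and invert the Laplace transform. This yields an identity of Kac type:

$$\frac{P_\Lambda(X_0\notin B,\ \tau/V\in d\eta)}{d\eta}=\sum_{\substack{x\in B,\ y\notin B\\x\sim y}}\left[j^\Lambda_{xy}(\eta)-j^\Lambda_{yx}(\eta)\right],\tag{11}$$

where

$$j^\Lambda_{xy}(\eta)=E^y_\Lambda\left[w(\phi_0(x)-\phi_0(y));\ \tau>\eta V\right].$$

For $B=A$ the negative terms vanish. The density $h_\Lambda=-S_\Lambda'$ is therefore non-increasing and uniformly bounded. In particular,

$$\frac{S_\Lambda(\eta)-S_\Lambda(2\eta)}\eta\le h_\Lambda(\eta)\le S_\Lambda(\eta-1),\qquad\eta\ge1.\tag{12}$$

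### C. Fixed starting points

Let $x\sim y$ lie outside $A$, and set $Z=\sum_{z\sim x}|\phi_x-\phi_z|$. Consider the trajectories from $x$ whose first jump goes to $y$ at a time $t\le1$. In terms of the field at the jump, they have probability density at least $ce^{-Z}$. The shift of the field by $t(\delta_x-1/V)$ has Gaussian density at least $e^{-Z-d}$. Therefore

$$S_\Lambda(\eta|x)\ge c\,E^y_\Lambda\left[e^{-2Z(\phi_0)};\ \tau>\eta V\right]\ge c_pS_\Lambda(\eta|y)^p$$

for every $p>1$, by Hölder's inequality.

We iterate this bound along fixed paths outside $A$, and apply $w\ge\gamma$ and Hölder's inequality to Eq. (11) with $B=A$. For each $x\notin A$ and $p>1$, this gives

$$c_{p,x}\,h_\Lambda(\eta)^p\le S_\Lambda(\eta|x)\le C_{p,x}\,h_\Lambda(\eta)^{1/p}.\tag{13}$$

Thus $\tau/V$ also satisfies a uniform Gaussian tail bound under $P_\Lambda^x$.

## IV. FPT distribution in the large volume limit

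The landscape near the target is renewed on the same time scale $V$ as the search itself, so successive excursions cannot be treated as independent. We instead pass to the limit in Eq. (9) and prove that the limiting equation has only one solution.

### A. The limiting equation

Let $H=\{v\in\ell^q(\mathbb Z^d):\|\nabla v\|<\infty\}$, with norm $\|\nabla v\|$. Finitely supported functions are dense in $H$, and $G$ is its reproducing kernel. In particular,

$$v_x^2\le G(0,0)\|\nabla v\|^2.\tag{14}$$

By Eq. (4), the covariance $x\mapsto\langle\phi_x\phi_y\rangle$ in $\Lambda$ is bounded in $\ell^q$ and in energy. Any pointwise limit lies in $H$ and solves $-\Delta v=\delta_y$, so it equals $G(\cdot,y)$. The field thus converges in law to the free field of $\mathbb Z^d$. We realize this convergence almost surely at each site, on one probability space.

Let $\mathcal H$ be the space of functions $W_x(\phi)=f(\phi)+g_x(\phi)$ of the infinite-volume field that vanish on $A$, with $g(\phi)\in H$ and

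$$\|W\|^2=\langle f^2\rangle+\langle\|\nabla g\|^2\rangle<\infty.$$

The term $f$ is the value of $W$ for a walker far from the target. It remains a function of the landscape, which is how memory survives the limit. A *test function* is an element $\Psi=f'+g'$ of $\mathcal H$ such that $g'$ has finite support and $f',g'_x$ are polynomials in finitely many gradients.

In finite volume, split $W$ into its spatial mean $f$ and a remainder $g$. Equations (4) and (10) bound $\langle\|g\|_q^2\rangle$ uniformly. Along a subsequence, $f$ and all the $W_x$ converge weakly in $L^2$. We replace the limits by their conditional expectations given the limiting field. By lower semicontinuity and Jensen's inequality, the result is some $W\in\mathcal H$ with $\mathcal E(W,W)<\infty$.

For a test function, $L^*\Psi$ vanishes outside a fixed finite set and converges strongly in $L^2$. Equation (9) therefore becomes

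$$\lambda\langle ff'\rangle-\sum_x\langle W_x(L^*\Psi)_x\rangle=\lambda\langle f'\rangle.\tag{15}$$

### B. Uniqueness

We use the Wiener chaos decomposition [15], as in the graded sector method of Refs. [9,16]. For $e=(x,y)$, let

$$a_e=\sum_z[G(y,z)-G(x,z)]\frac{\partial}{\partial\phi_z}.$$

This operator lowers the chaos degree by one, and multiplication by $\nabla_e\phi$ equals $a_e+a_e^*$. On test functions, $\partial_x=\sum_{y\sim x}a_{(y,x)}$. For $F$ in the $n$th chaos,

$$\sum_e\langle(a_eF)^2\rangle=n\langle F^2\rangle.\tag{16}$$

Define $(T\Psi)_e=a_e\bar\Psi_e$. If $\Psi=f'+g'\in\mathcal H$ has degree $n$, Eqs. (14) and (16) give

$$\sum_e\langle(a_e\bar g'_e)^2\rangle\le G(0,0)\sum_{e,e'}\langle(a_e\nabla_{e'}g')^2\rangle=nG(0,0)\langle\|\nabla g'\|^2\rangle.$$

Together with Eq. (16) for $f'$, this shows that

$$\|T\Psi\|\le C\sqrt n\,\|\Psi\|\quad\text{in degree }n.\tag{17}$$

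The norm on the left is that of the scalar product $(\xi,\xi')=\sum_e\langle\xi_e\xi'_e\rangle$.

We now rewrite Eq. (15) edge by edge. Summation by parts gives

$$\sum_xW_x\partial_x\Psi_x=\sum_e\left[\nabla_eW\,a_e\bar\Psi_e+\bar W_e\,a_e\nabla_e\Psi\right].$$

For the part $g'$ of $\Psi$ the sums are finite. For the part $f'$ we used $\sum_x\partial_xf'=0$ and the reproducing property of $G$. The jump terms of $-\sum_xW_x(L^*\Psi)_x$ equal $\sum_e(s_e\nabla_eW-\bar W_e\nabla_e\phi)\nabla_e\Psi$. Adding the two contributions, we obtain

$$-\sum_x\langle W_x(L^*\Psi)_x\rangle=\mathcal E(W,\Psi)+\mathcal A(W,\Psi),$$

$$\mathcal A(W,\Psi)=\sum_{n\ge0}\left[(\nabla W^{(n)},T\Psi^{(n+1)})-(TW^{(n+1)},\nabla\Psi^{(n)})\right],$$

where superscripts denote chaos components.

Let $W=f+g$ now be the difference of two solutions of finite energy $\mathcal E$. It satisfies

$$\lambda\langle ff'\rangle+\mathcal E(W,\Psi)+\mathcal A(W,\Psi)=0.\tag{18}$$

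Each term is continuous in $\Psi$ for the norm $\|\Psi\|_1^2=\sum_n(n+1)\|\Psi^{(n)}\|^2$. For $\mathcal A$ this follows from Eq. (17). For $\mathcal E$ it follows from $s_e\le C(1+(\nabla_e\phi)^2)$ and $\nabla_e\phi=a_e+a_e^*$.

Test functions are dense for this norm. Indeed, $\Psi=f'\mathbf 1_{A^c}+(g'+f'\mathbf 1_A)$, and the bracket is a limit of finitely supported functions vanishing on $A$. Wick polynomials in the gradients are dense in each chaos.

We may thus insert in Eq. (18) the smoothed function

$$\Psi=\Pi_\epsilon W=\sum_ne^{-\epsilon n}W^{(n)}.$$

This smoothing is a familiar device for transport equations on Gaussian spaces [17]. By Eq. (17),

$$|\mathcal A(W,\Pi_\epsilon W)|\le C\sum_n\epsilon e^{-\epsilon n}\sqrt{n+1}\,\|W^{(n)}\|\,\|W^{(n+1)}\|\le C\sqrt\epsilon\,\|W\|^2.$$

By Mehler's formula, $\Pi_\epsilon$ is a symmetric Markov operator and $\Pi_\epsilon s_e\le Cs_e$. Jensen's inequality then gives $\mathcal E(\Pi_\epsilon W,\Pi_\epsilon W)\le C\mathcal E(W,W)$. Since $\Pi_\epsilon W\to W$ in $\mathcal H$, it also converges weakly for $\mathcal E$. Letting $\epsilon\to0$ in Eq. (18), we find

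$$\lambda\langle f^2\rangle+\mathcal E(W,W)=0,$$

so that $W=0$.

### C. The limit law

All subsequences, for all admissible domains, therefore have the same limit $W$. The Laplace transforms of $\tau/V$ under $P_\Lambda$ and $P_\Lambda^x$ converge to $1-\langle f\rangle$ and $1-\langle W_x\rangle$. The uniform tail bounds of Sec. III give convergence in law and convergence of all moments. This proves (i).

We call the limiting survival probabilities $S(\eta)$ and $S(\eta|x)$. Since $\langle g\rangle\in\ell^q$, we have $\langle W_x\rangle\to\langle f\rangle$ at infinity. Hence $S(\eta|x)\to S(\eta)$ as $|x|\to\infty$.

The averages $\langle w(\phi_x-\phi_y)W_y\rangle$ converge too. The monotone functions $j^\Lambda_{xy}$ thus converge at continuity points to right-continuous limits $j_{xy}$. It follows that $S(0)=1$ and that $S$ has a bounded non-increasing density $h$. For every finite $B\supset A$,

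$$h(\eta)=\sum_{\substack{x\in B,\ y\notin B\\x\sim y}}\left[j_{xy}(\eta)-j_{yx}(\eta)\right].\tag{19}$$

## V. Tail of the FPT distribution

In this section $\eta\to\infty$ and $\Lambda\to\mathbb Z^d$ at arbitrary relative speeds. We prove that

$$\eta^{-2}\ln S_\Lambda(\eta)\to-\mathrm{Cap}/4.\tag{20}$$

The mechanism is as follows. The target first sits on a hill of shape $\eta u/2$, which is levelled at negligible cost as the surroundings rise. It then sinks into a well of shape $-\eta u/2$, into which the walker must fail to fall. The initial hill and the final well each cost $\mathrm{Cap}\,\eta^2/8$.

### A. Upper bound

Fix an edge $e_0$ and $\delta\ge0$. Let $\mathcal F_\delta$ be the event that, for some $t\in[0,V]$, the target is not visited between $t$ and $t'=t+\eta V$, and

$$\max\left(\left|\nabla_{e_0}(\phi_t-\tfrac\eta2u)\right|,\ \left|\nabla_{e_0}(\phi_{t'}+\tfrac\eta2u)\right|\right)\ge\delta\eta.$$

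We show that

$$P_\Lambda(\mathcal F_\delta)\le e^{-J\eta^2+o(\eta^2)},\qquad J=\frac{\mathrm{Cap}+\delta^2}4.\tag{21}$$

The case $\delta=0$ gives the upper bound in Eq. (20). All times below lie in $[0,(\eta+1)V]$.

*Uniform control of the field.* Let $Z$ be a Lipschitz function of the heights in a fixed finite set $Q$. By Eq. (6), $|\dot Z|\le C(\mathbf 1_{\{X_t\in Q\}}+1/V)$. A passage from $z$ to $z+1$ requires $\int|\dot Z|\mathbf 1_{\{Z>z\}}dt\ge1$. Position and field are independent at each time, so

$$P_\Lambda\Big(\sup_tZ(\phi_t)>z+1\Big)\le C(1+\eta)\,P_\Lambda(Z(\phi_0)>z).\tag{22}$$

Fix $\alpha>0$. For a finite set of edges $K\ni e_0$, write

$$Y=\sum_{x\in A}(-\Delta u)_x\phi_x=\sum_{e\in K}\nabla_eu\,\nabla_e\phi+Y'.$$

The covariance matrix of the gradients is an orthogonal projection. The limiting variance of $Y'$ is therefore at most $\sum_{e\notin K}(\nabla_eu)^2$, which is small for large $K$. Moreover, Eq. (4) and Gaussian concentration give, for every fixed box $Q$,

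$$P_\Lambda(\|\phi_0\|_{\ell^q(Q)}>M\eta)\le e^{-M^2\eta^2/2\kappa^2+o(\eta^2)}.$$

By Eq. (22), we can thus choose $K$ and $M$, independently of $Q$, so that the event

$$\mathcal G=\Big\{\sup_t|Y'|\le\alpha\eta,\quad\sup_t\|\phi_t\|_{\ell^q(Q)}\le M\eta\Big\}$$

fails with probability at most $e^{-J\eta^2+o(\eta^2)}$. We next choose $\epsilon$ with $9\epsilon^2|K|\le\alpha$. Finally, we take $Q$ so large that any path from $K$ to the outside of $Q$ contains more than $(M/\epsilon)^q$ distinct sites of $Q$.

On $\mathcal G$, at any given time, each such path contains a site with $|\phi|\le\epsilon\eta$. By Eq. (6), the total time spent in $Q$ on $\mathcal G$ is at most $C\eta$.

*Steep jumps are few.* Following Eq. (5), we classify each jump as *downhill*, with rate $(\phi_x-\phi_y)_+$, or *background*, with rate $b$. Let $N_b$ count the background jumps from sites of $Q$. Let $N$ count the *steep* jumps, defined as downhill jumps across $K$ with a drop larger than $3\epsilon\eta$. We claim that

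$$N\le C(N_b+\eta)\quad\text{on }\mathcal G.\tag{23}$$

Cut time into blocks at each jump counted by $N_b$, and whenever $t/V+\sum_{x\in Q}\ell_t(x)$ is an integer. There are at most $N_b+C\eta$ blocks. Within a block, each height in $Q$ changes by at most $1$.

During a sojourn in $Q$ inside a block, the walker's height $\phi_t(X_t)$ falls at every jump and rises by at most $1$ in total. The sojourn therefore contains at most $(2M\eta+1)/(3\epsilon\eta)\le C$ steep jumps.

A sojourn that is neither the first nor the last of its block both enters and leaves $Q$. If it crosses $K$, the walker has a height at most $\epsilon\eta+1$ at some earlier moment of the sojourn, and at least $-\epsilon\eta-1$ at some later one. The total drop between these moments is at most $2\epsilon\eta+3<3\epsilon\eta$. Such a sojourn has no steep jump, which proves Eq. (23).

On $\mathcal G$ the integrated rate of $N_b$ is at most $C\eta$. The exponential martingale of this counting process gives $P_\Lambda(\mathcal G,N_b>k)\le\exp(-\vartheta k+Ce^\vartheta\eta)$ for every $\vartheta>0$. Take $k=\eta^2/\sqrt{\ln\eta}$ and $\vartheta=\frac12\ln\eta$. Up to an event negligible in Eq. (21), we conclude that $N=o(\eta^2)$.

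*Building a slope is costly.* Let $U(z)=\frac12(z^2-9\epsilon^2\eta^2)_+$. The quantity $|\nabla_e\phi|$ grows, at unit speed, exactly when the walker occupies the upper end of $e$. The integrated rate $I_e$ of steep jumps across $e$ is therefore the total upward variation of $U(\nabla_e\phi_t)$.

Set $I=\sum_{e\in K}I_e$ and $\Sigma=I+\frac12\sum_{e\in K}(\nabla_e\phi_0)^2$. For $0<\theta<1$, the process $e^{\theta I}(1-\theta)^N$ is a positive local martingale. Averaging also over the initial field,

$$E_\Lambda\left[e^{\theta\Sigma}(1-\theta)^N\right]\le(1-\theta)^{-|K|/2}.\tag{24}$$

*A long search requires slopes.* On $\mathcal F_\delta\cap\mathcal G$, write $z=\nabla_e\phi_t$ and $z'=\nabla_e\phi_{t'}$. The contribution of $e$ to $\Sigma$ is at least $\max(U(z),U(z'))$. If $zz'\le0$, the gradient has passed through zero and the contribution is at least $U(z)+U(z')$. In both cases it is at least

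$$\tfrac14(z-z')^2+\tfrac18(z+z')^2-9\epsilon^2\eta^2.$$

Put $z=\frac\eta2\nabla_eu+p_e$ and $z'=-\frac\eta2\nabla_eu+p'_e$. Then

$$\tfrac14(z-z')^2+\tfrac18(z+z')^2\ge\tfrac\eta2\nabla_eu\,(z-z')-\tfrac{\eta^2}4(\nabla_eu)^2+\tfrac14(p_e^2+p_e'^2).$$

Since $A$ is not visited, $Y$ drops by exactly $\mathrm{Cap}\,\eta$. Hence $\sum_K\nabla_eu\,(z-z')\ge(\mathrm{Cap}-2\alpha)\eta$. Summing over $K$ gives

$$\Sigma\ge(J-2\alpha)\eta^2.$$

We insert this bound and $N=o(\eta^2)$ in Eq. (24). Letting $\theta\to1$ and $\alpha\to0$ proves Eq. (21).

### B. Lower bound

We force the walker to avoid a set that first shrinks to $A$ and then grows back.

*Freezing a finite set.* Let $B$ be a fixed finite set with connected complement. Let $\nu_B$ be the law of the state, with heights taken modulo constants, made of three independent parts:

- a walker uniform on $\Lambda\setminus B$;
- the zero-mean free field of the graph $\Lambda\setminus B$;
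- independent standard normal heights on $B$.

The law $\nu_B$ and the stationary law $\pi$ are mutually contiguous: a sequence of events has probability tending to one under either law if it does under the other.

To see this, compare the quadratic form $\|\nabla\phi\|^2$ of $\pi$ with that of $\nu_B$,

$$D_B(\phi)=\sum_{e\subset\Lambda\setminus B}(\nabla_e\phi)^2+\sum_{x\in B}\Big(\phi_x-\operatorname{mean}_{\Lambda\setminus B}\phi\Big)^2.$$

Equation (4) gives $D_B\le C\|\nabla\phi\|^2$. For the converse, replace the heights on $B$ by that of one neighbor of $B$. The neighbors of $B$ are joined by fixed paths outside $B$, so the modified field has energy at most $CD_B$. Equation (4) then bounds all squared height differences outside $B$ by $CD_B$, and $\|\nabla\phi\|^2\le CD_B$ follows.

The two forms are thus uniformly comparable and differ by a form of bounded rank. Simultaneous diagonalization gives contiguity of the fields. The laws of the position differ by $|B|/V$ in total variation.

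*The strategy.* Fix $\epsilon>0$. Let $v$ equal $1$ on $A$, vanish outside a box and be harmonic in between. We take the box so large that $\|\nabla v\|^2\le\mathrm{Cap}+\epsilon$. By the minimum principle, $\{v\le c\}$ is connected for $0\le c<1$. With $m=(1+\epsilon)\eta/2$, define

$$\zeta_\sigma=-\operatorname{sgn}(\sigma)\,(mv-m+|\sigma|)_+,\qquad-m\le\sigma\le m.$$

This profile goes from $mv$ to $-mv$.

Let $\sigma_0<\dots<\sigma_k$ be the distinct values of $\pm m(1-v_x)$. Their number does not depend on $\eta$. On $(\sigma_i,\sigma_{i+1})$, the set $B_i=\{v>1-|\sigma|/m\}$ is fixed, contains $A$ and has connected complement. The profile vanishes outside $B_i$ and decreases at unit speed on $B_i$.

Stage $i$ lasts a time $(\sigma_{i+1}-\sigma_i)(V-|B_i|)$, during which jumps into $B_i$ are suppressed. The constrained walk is the TSAW of $\Lambda\setminus B_i$. If it starts from $\nu_{B_i}$ shifted by $\zeta_{\sigma_i}$, stationarity shows that its law remains $\nu_{B_i}$ shifted by $\zeta_\sigma$, with $\sigma=\sigma_i+t/(V-|B_i|)$. For large $V$ the stages together last more than $\eta V$.

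*Cost of one stage.* A constrained path has weight $e^{-\Gamma_i}$ in the true dynamics, where

$$\Gamma_i=\sum_{\substack{x\notin B_i,\ y\in B_i\\x\sim y}}\int w(\phi_x-\phi_y)\,d\ell(x).$$

Write $\phi=\zeta_\sigma+\phi'$, where $\phi'$ has bounded variances. Then

$$w(\phi_x-\phi_y)\le(-\zeta_\sigma(y))_++\gamma'+|\phi'_x-\phi'_y|.$$

The last two terms contribute $O(\eta)$ in mean. In the first, we use $d\ell(x)=d\sigma+d\phi'_x$ and integrate the $d\phi'_x$ term by parts, which again gives $O(\eta)$ in $L^1$. With probability tending to one,

$$\Gamma_i\le c_i\eta^2+o(\eta^2),\qquad c_i\eta^2=\sum_{\substack{x\notin B_i,\ y\in B_i\\x\sim y}}\int_{\sigma_i}^{\sigma_{i+1}}(-\zeta_\sigma(y))_+\,d\sigma.$$

An edge with $v_x<v_y$ contributes only for $m(1-v_y)<\sigma<m(1-v_x)$, and its total contribution is $m^2(v_y-v_x)^2/2$. Hence

$$\sum_ic_i\eta^2=\tfrac12m^2\|\nabla v\|^2.\tag{25}$$

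*Joining the stages.* Let $\pi_i$ be $\pi$ shifted by $\zeta_{\sigma_i}$. Let $\mathcal P_i$ be the true probability, as a function of the initial state, of avoiding $A$ for the total duration of stages $i,\dots,k-1$, with $\mathcal P_k=1$. We claim that, with $\pi_i$-probability tending to one,

$$\ln\mathcal P_i\ge-\sum_{l\ge i}c_l\eta^2-o(\eta^2).\tag{26}$$

We argue by backward induction. By the Markov property, $\mathcal P_i$ is at least the constrained average of $e^{-\Gamma_i}\mathcal P_{i+1}$, with $\mathcal P_{i+1}$ evaluated at the end of stage $i$. Start this stage from the shifted $\nu_{B_i}$. A common shift preserves contiguity, so the bound on $\mathcal P_{i+1}$ holds at the end of the stage with probability tending to one. So does the bound on $\Gamma_i$. For a set of initial states of probability tending to one, both therefore hold with conditional probability at least $1/2$. Contiguity transfers this statement to $\pi_i$, which proves Eq. (26).

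It remains to pay for the initial hill, by the Gaussian shift familiar from entropic repulsion [18]. Under $\pi_0$, the variable $\ln(d\pi_0/d\pi)$ is normal, with mean $\frac12m^2\|\nabla v\|^2$ and standard deviation $O(\eta)$. With Eqs. (25) and (26), this gives

$$\ln S_\Lambda(\eta)\ge-m^2\|\nabla v\|^2-o(\eta^2).$$

Letting $\epsilon\to0$ completes the proof of Eq. (20).

### C. Consequences

Equations (12) and (13) extend Eq. (20) to $h_\Lambda$ and to $S_\Lambda(\eta|x)$ for each fixed $x\notin A$. Taking the volume limit first and restoring $\beta$ gives Eq. (2).

Comparing Eqs. (20) and (21) also proves the mechanism described above. Conditionally on $\tau>\eta V$, for each edge $e$,

$$\frac{\nabla_e\phi_0}\eta\to\frac{\nabla_eu}2,\qquad\frac{\nabla_e\phi_{\eta V}}\eta\to-\frac{\nabla_eu}2\qquad\text{in probability.}\tag{27}$$

## VI. Dependence on the starting point

Let $B=\{u\ge c\}$ with $0<c\le1$. On its outer boundary, define

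$$\omega_B(y)=\frac1{\mathrm{Cap}}\sum_{x\in B,\ x\sim y}(u_x-u_y).$$

These weights are positive and sum to one by Gauss's law. Their support recedes to infinity as $c\to0$. We set $S(\eta|\omega_B)=\sum_y\omega_B(y)S(\eta|y)$.

We first transfer Eq. (21) to a fixed starting point $y$. Fix $\delta>0$, and let $\mathcal B$ be the set of fields with $|\nabla_{e_0}(\phi-\eta u/2)|\ge\delta\eta$. Averaging over starting times in $[0,V]$ and using stationarity,

$$P^y_\Lambda(\phi_0\in\mathcal B,\ \tau>\eta V)\le E_\Lambda[\ell_V(y);\mathcal F_\delta]\le C_pP_\Lambda(\mathcal F_\delta)^{1/p}.$$

The last step holds for every $p>1$, because $\ell_V(y)=\phi_V(y)-\phi_0(y)+1$ has bounded moments.

For $p$ close to $1$, Eqs. (2) and (21) show that this bound is exponentially smaller than $h(\eta)$. By Hölder's inequality, this remains true after inserting a factor $\eta+|\nabla_{e_0}\phi_0|$ in the probability. Now take $e_0=(x,y)$. Outside $\mathcal B$,

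$$\left|w(\phi_x-\phi_y)-\tfrac\eta2(u_x-u_y)_+\right|\le\gamma'+\delta\eta.$$

We let $\Lambda\to\mathbb Z^d$, then $\eta\to\infty$, then $\delta\to0$. For any neighbors $x,y$, we obtain

$$j_{xy}(\eta)=\frac\eta2\left[(u_x-u_y)_++o(1)\right]S(\eta|y)+o(h(\eta)).$$

Inserting this in Eq. (19) gives

$$[1+o(1)]\,h(\eta)=\frac{\mathrm{Cap}\,\eta}2[1+o(1)]\,S(\eta|\omega_B)+o(\eta)\sum_xS(\eta|x),\tag{28}$$

where the sum runs over the sites of $B\setminus A$ that have a neighbor outside $B$.

The sets $B$ form an increasing sequence, and we argue by induction along it. The first is $B=A$, for which the sum is empty. For a later $B$, each $x$ in the sum has a neighbor of strictly lower potential. By harmonicity it also has a neighbor $x'$ of strictly higher potential. Hence $x$ lies in the support of $\omega_{B'}$ for the smaller set $B'=\{u\ge u_{x'}\}$. The induction hypothesis gives $S(\eta|x)=O(h/\eta)$, so the last term of Eq. (28) is $o(h)$. This proves Eq. (3).

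Consider now the ratio $\rho(\eta)=S(\eta|\omega_B)/S(\eta)$. Since $-\ln S(\eta)=\int_0^\eta h/S$, Eqs. (2) and (3) imply

$$\lim_{\eta\to\infty}\frac2{\eta^2}\int_0^\eta\eta'\rho(\eta')\,d\eta'=1.\tag{29}$$

On the other hand, $\rho(0^+)<1$. Indeed, from any fixed site the walker follows a given path to $A$ within unit time with a probability bounded below uniformly in $\Lambda$.

Suppose that the density on $\eta>0$ were a function of the starting point times $h(\eta)$, as in Eq. (1). Then $\rho$ would be a constant smaller than $1$, which contradicts Eq. (29). Every such surface, however distant, therefore contains starting points for which the law does not factorize. The ratio goes from $1$ minus the weight of direct trajectories at short times to $1$, in the mean, at long times. This discrepancy is as large as the entire dependence on $r$ in Eq. (1).

## VII. Discussion and conclusion

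### A. Summary of the results

For the aged TSAW (5) in $d\ge3$, the scaling function introduced in Ref. [5] exists and is independent of the confining shape. Its tail is given by Eq. (2), which involves only $\beta$ and the capacity, and not the background rate $b$. For a single site in $d=3$, Watson's value $6G(0,0)\simeq1.516$ gives $\ln S\sim-\beta\eta^2/4G(0,0)\simeq-0.989\,\beta\eta^2$. The starting point does not enter through a constant prefactor.

Part of this picture extends to the rates $w(z)=e^{\beta z}$, whose jump probabilities are proportional to the weights $e^{-\beta n}$ of Ref. [5]. The computation leading to Eq. (7) shows that the stationary density is then proportional to $\exp[-\frac2\beta\sum_e\cosh(\beta\nabla_e\phi)]$. The Brascamp–Lieb inequality [19] gives $\langle e^{t\phi_a}\rangle\le e^{t^2\kappa^2/4\beta}$. The argument of Eq. (8), together with a count of the mean number of entrances into $A$, yields in the stationary state

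$$1-|A|/V-C\eta\le S_\Lambda(\eta)\le2e^{-\beta\eta^2/4\kappa^2}.$$

The FPT is thus of order $V$ for these rates too, and no subsequential limit is exponential.

We have not proved uniqueness of the limit for exponential rates. We have not treated fresh initial conditions or the discrete-time walk. Nor have we obtained $h$ in closed form, or the first correction in $a/r$ at fixed $\eta$. Equation (29) shows that this correction cannot be the one in Eq. (1) uniformly in $\eta$.

### B. Search efficiency of self-repelling walkers

Self-repulsion leaves the mean FPT proportional to $V$, but it strongly suppresses long searches. A neglected target becomes a well that attracts the walker.

This changes the scaling of exhaustive searches. On a periodic cube, Eq. (20) holds with $\eta$ growing with $V$, so we may take a union bound over all sites. For every $\epsilon>0$, with probability tending to one, the aged walker visits the whole domain within a time

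$$(2+\epsilon)\,V\sqrt{G(0,0)\ln V/\beta}.$$

A simple random walk needs a time of order $V\ln V$. Any amount of linear self-repulsion therefore shortens the cover time by a factor that diverges with the volume, even in the non-compact case.
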